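\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\title[Stable obstructions to geodesic connectedness]{Stable obstructions to geodesic connectedness of compact Lorentzian manifolds}
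\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that geodesic connectedness is not a generic property of compact Lorentzian manifolds, and we characterize its stable failure. In dimensions three, four and five, any Lorentzian metric can be modified inside an arbitrarily small ball so that, for all metrics $C^1$-close to the new one, every geodesic through a certain open set is confined to that ball. Stably disconnected closed manifolds exist in every dimension $n\ge3$, and they can be taken simply connected if $n\neq4$. The construction uses a strictly convex hyperplane field on the basin of an expanding attractor. We then show that, on any closed semi-Riemannian manifold of dimension at least three, two points can be joined by a geodesic after an arbitrarily $C^1$-small perturbation of the metric, unless trapping regions of the geodesic flow separate them. No symmetry or causality condition is assumed. As an application, the obstruction due to the conserved charge of a causal Killing field with precompact flow is always unstable on a closed manifold.
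\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(M,g)$ be a smooth, connected semi-Riemannian manifold. It is \emph{geodesically connected} if any two of its points lie on a geodesic. When $M$ is closed, i.e.\ compact without boundary, and $g$ is Riemannian, this follows from the Hopf--Rinow theorem. For Lorentzian metrics the conclusion can fail, and one would like to know whether the failure is exceptional: does a generic metric on a closed manifold have the Hopf--Rinow property? We show that it does not, and we identify the only obstruction to joining two points that survives perturbations of the metric.

The known positive results require additional structure; see the survey \cite{Sanchez01}. The Avez--Seifert theorem joins causally related points of a globally hyperbolic spacetime. Other criteria rest on pseudoconvexity or on properness of the exponential map \cite{BeemParker,CostaFlores}. Variational methods are most effective in the presence of a Killing field $K$. For a globally hyperbolic spacetime with a complete spacelike Cauchy hypersurface and complete $K$, connectedness was proved in \cite{CFS} when $K$ is timelike, and the lightlike case was treated in \cite{BCF}. Recently, Bartolo and Caponio \cite{BC} settled the case of a causal $K$: two points are joined by a geodesic exactly when they are joined by an $H^1$ curve along which the charge $g(\dot\gamma,K)$ is constant. Their obstruction is a conservation law, so it gives no information on nearby metrics.

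On the negative side, the classical examples are de Sitter spacetime \cite{CalabiMarkus}, the affine torus of Bates \cite{Bates}, and a Lorentzian torus going back to Smith \cite{Smith} (see \cite[Example~3.2]{Sanchez01}). In the last one, the rotation of the light cones confines every curve of fixed causal character to a strip. This argument is stable, but it is purely two-dimensional, because for $n\ge3$ any two points of a Lorentzian $n$-manifold are joined by a spacelike curve. Products with Riemannian factors give examples in higher dimension, but the proof then depends on the product structure. To our knowledge, no open set of disconnected metrics was known on a closed manifold of dimension at least three.

\begin{theorem}\label{main1}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1.2cm]
\item Let $(M,g_0)$ be a Lorentzian manifold of dimension $3$, $4$ or $5$, and let $O\subset M$ be a non-empty open set. There are a compact set $B\subset O$, a non-empty open set $V\subset B$ and a Lorentzian metric $g$, equal to $g_0$ outside $B$, with the following property. For every metric sufficiently $C^1$-close to $g$ on $B$, each maximal geodesic that meets $V$ is contained in $B$.
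\item For every $n\ge3$ there is a closed Lorentzian $n$-manifold $(M,g)$, simply connected if $n\ne4$, with two non-empty open subsets such that no geodesic of any metric sufficiently $C^1$-close to $g$ meets both.
\end{enumerate}
\end{theorem}

Thus, on every closed manifold of dimension $3$, $4$ or $5$ that carries a Lorentzian metric, the geodesically connected metrics fail to be dense in every $C^r$ topology with $1\le r\le\infty$. The exception in (b) is necessary, since closed simply connected $4$-manifolds carry no Lorentzian metric.

To describe the obstruction in general, let $M$ be closed and let $g$ be indefinite, of any signature. Fix an auxiliary Riemannian metric $h$, with unit sphere bundle $\pi\colon SM\to M$. The geodesics of $g$, parametrized by $h$-arc length, are the projections of the orbits of a flow $\phi_t$ on $SM$. Its generator $Z$ depends continuously, in the $C^0$ topology, on $g$ in the $C^1$ topology. For $\sigma\in\{+,-\}$ we set
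\[
E(v)=g(v,v),\qquad S^\sigma=\{v\in SM:\sigma E(v)\ge0\},\qquad S^\sigma_p=S^\sigma\cap\pi^{-1}(p).
\]
The sets $S^\pm$, and the set $S^0=S^+\cap S^-$ of lightlike directions, are compact and invariant.

\begin{definition}\label{barrier}
A \emph{$\sigma$-barrier from $p$ to $q$} is a smooth function $f\colon SM\to\R$ such that
\[
f>0\ \text{ on }S^\sigma_p,\qquad f<0\ \text{ on }S^\sigma_q,\qquad Zf>0\ \text{ on }S^\sigma\cap\{f=0\}.
\]
\end{definition}

We say that $p$ and $q$ are \emph{stably joined} for $g$ if $p'$ and $q'$ are joined by a geodesic of $g'$ whenever $(p',q')$ is close to $(p,q)$ and $g'$ is $C^1$-close to $g$.

\begin{theorem}\label{main2}
Let $(M,g)$ be a closed indefinite semi-Riemannian manifold of dimension $n\ge3$. For distinct points $p,q\in M$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},ref=\textup{(\roman*)},leftmargin=1.2cm]
\item\label{m-i} no metric in some $C^1$-neighborhood of $g$ has a geodesic from $p$ to $q$;
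\item\label{m-ii} there exist both a $+$-barrier and a $-$-barrier from $p$ to $q$.
\end{enumerate}
If they fail, every $C^1$-neighborhood of $g$ contains a metric for which $p$ and $q$ are stably joined.
\end{theorem}

The implication \ref{m-ii}$\Rightarrow$\ref{m-i} is elementary. By compactness, a $\sigma$-barrier remains a $\sigma$-barrier when $p$ and $q$ are moved slightly and $g$ is replaced by a $C^1$-close metric. The lift of any geodesic lies in $S^+$ or in $S^-$, and along it the corresponding barrier cannot pass from positive to negative values. The rest of the theorem is proved in Section~\ref{sec-geo}.

Both proofs borrow ideas from dynamics. For Theorem~\ref{main1} we use the derived-from-Anosov attractors of Smale \cite{Smale}, whose suspension in the figure-eight knot complement appears in \cite{FranksWilliams}, and the quadratic Lyapunov forms of Lewowicz \cite{Lewowicz}. The new point is that such a form defines a Lorentzian metric on the basin from which no entering geodesic can escape. Theorem~\ref{main2} is a connecting lemma for pseudo-orbits, in the spirit of Bonatti and Crovisier \cite{BonattiCrovisier}. The closest result for geodesics is Rifford's closing lemma for $C^1$ perturbations of a Riemannian metric \cite{Rifford}. In the indefinite case the difficulty lies at the light cone. Along a geodesic $E$ never changes sign and evolves multiplicatively, whereas a pseudo-orbit that comes close to $S^0$ respects neither rule.

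In Section~\ref{sec-abs} we construct absorbing regions, and in Section~\ref{sec-emb} we embed them and prove Theorem~\ref{main1}. In Section~\ref{sec-chain} we show that the absence of a barrier yields pseudo-orbits, and we repair their behavior near $S^0$. Section~\ref{sec-geo} turns them into geodesics. Section~\ref{sec-cons} contains a global dichotomy (Corollary~\ref{dichotomy}), a conformally invariant condition which excludes barriers (Proposition~\ref{light}), and an application to causal Killing fields (Corollary~\ref{killing}). What we do not prove is listed in Remark~\ref{limits}.

\section{Convex hyperplane fields and absorbing regions}\label{sec-abs}

\begin{definition}
A compact $n$-dimensional submanifold with boundary $U\subset M$ is \emph{absorbing} for $g$ if there is a one-form $\alpha$ on $U$ such that
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=1.4cm]
\item along $\partial U$, $\ker\alpha=T\partial U$ and $\alpha$ is positive on inward vectors;
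\item $(\nabla_v\alpha)(v)>0$ for every non-zero $v\in\ker\alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{absorb}
If $U$ is absorbing for $g$, then it is absorbing for every metric sufficiently $C^1$-close to $g$ on $U$. For such a metric, no non-constant geodesic segment contained in $U$ has both endpoints on $\partial U$. In particular, no geodesic meets two different components of $M\setminus U$.
\end{lemma}

\begin{proof}
Condition (A1) does not involve the metric, and (A2) is a strict inequality for the Christoffel symbols on a compact set of directions. Let $\gamma\colon[0,1]\to U$ be a non-constant geodesic with $\gamma(0)\in\partial U$, and put $a=\alpha(\dot\gamma)$. Then $a(0)\ge0$ by (A1), and $\dot a>0$ wherever $a=0$ by (A2). Hence $a>0$ on $(0,1]$. If $\gamma(1)$ were in $\partial U$, (A1) would give $a(1)\le0$.
\end{proof}

We need absorbing regions with disconnected boundary. Let $d=n-1\ge2$. We say that $A\in SL(d,\Z)$ has \emph{codimension one} if $A=e^L$, where, in suitable linear coordinates $w=(s,u)\in\R\times\R^{d-1}$ on $\R^d$,
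\[
L(s,u)=(-\lambda s,\Lambda u),\qquad\lambda>0,\qquad\langle\Lambda u,u\rangle>0\ \text{ for }u\ne0 .
\]
By the real Jordan form, this holds if $A$ is diagonalizable over $\mathbb C$, has no negative eigenvalue, has one simple eigenvalue in $(0,1)$, and all its other eigenvalues have modulus greater than $1$. Codimension one matrices exist for every $d$. Indeed, $x^d-x^{d-1}-\dots-x-1$ is irreducible, with one root greater than $1$ and all the others inside the unit circle \cite{Brauer}. If $A_1$ is its companion matrix, then $A=A_1^{-2}$ has a real logarithm of the required form, defined block by block.

Consider the mapping torus
\[
X_A=(\T^d\times\R)/\bigl((z,t+1)\sim(Az,t)\bigr)
\]
and the suspension field $\xi_0=\partial_t$. Its closed orbits are the suspensions of the periodic points of $A$, which include all rational points of $\T^d$.

\begin{proposition}\label{model}
Let $A$ have codimension one. Any finitely many closed orbits of $\xi_0$ have disjoint closed tubular neighborhoods $W_0,\dots,W_k\cong S^1\times D^{n-1}$ such that
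\[
U=X_A\setminus\bigcup_i\Int W_i
\]
is absorbing for some Lorentzian metric $g$ defined near $U$. Moreover, $g$ has a timelike vector field $T$ which is tangent to $\partial U$.
\end{proposition}

\begin{proof}
The $\R^d$-valued form $\theta=(\theta^s,\theta^u)=e^{tL}dz$ is well defined on $X_A$ and satisfies $\theta(\xi_0)=0$ and $\Lie_{\xi_0}\theta=L\theta$. Near the orbit of a periodic point $z_0$ we use the coordinates $w=e^{tL}(z-z_0)$ and $t$, the latter modulo the period. In these coordinates
\[
\xi_0=\partial_t-\lambda s\,\partial_s+(\Lambda u)\cdot\partial_u,\qquad \theta=dw-Lw\,dt .
\]
Put $R=s^2+|u|^2$. After multiplying the linear coordinates by a large constant, we may assume that the tubes $\{R\le4\}$ around the chosen orbits are embedded and disjoint.

Choose a smooth non-increasing function $\mu\colon[0,\infty)\to[0,\infty)$, supported in $[0,4)$, with $\mu(1)=\lambda$ and $\mu'(1)<0$. In each tube set
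\[
\psi=s\,\mu(R),\qquad \xi=\xi_0+\psi\,\partial_s,\qquad\vartheta=\theta^s-\psi\,dt ,
\]
and set $\psi=0$, $\xi=\xi_0$, $\vartheta=\theta^s$ elsewhere. The common kernel of $\vartheta$ and $\theta^u$ is $\R\xi$. Writing $\psi_s,\psi_u$ for partial derivatives, Cartan's formula gives
\begin{equation}\label{lie}
\Lie_\xi\theta^u=\Lambda\theta^u,\qquad \Lie_\xi\vartheta=(\psi_s-\lambda)\vartheta+\psi_u\cdot\theta^u .
\end{equation}

In each tube let $W_i=\{\rho\le1\}$, where $\rho=R+\eps(s^2-|u|^2)$. We claim that, for small $\eps>0$,
\begin{equation}\label{tube}
\psi_s<\lambda\ \text{ on }U,\qquad \xi\rho>0\ \text{ on }\partial U .
\end{equation}
Since $\psi_s=\mu(R)+2s^2\mu'(R)$, the compact set $\{\psi_s\ge\lambda\}$ lies in $\{R\le1\}$ and meets $\{R=1\}$ only where $s=0$. At its points with $s^2<|u|^2$ we have $\rho<R\le1$. Its points with $s^2\ge|u|^2$ form a compact subset of $\{R<1\}$, on which $\rho<1$ for small $\eps$. This proves the first inequality. For the second, we compute
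\[
\tfrac12\,\xi\rho=(1+\eps)s^2\bigl(\mu(R)-\lambda\bigr)+(1-\eps)\langle\Lambda u,u\rangle .
\]
Let $\rho=1$. If $s^2>|u|^2$, then $R<1$, so the first term is positive and the second is non-negative. If $s^2\le|u|^2$, then $|u|^2\ge\frac12$, so the second term is bounded below by a positive constant, while the first tends to zero uniformly as $\eps\to0$. This proves \eqref{tube}.

Now let $Q=c\,|\theta^u|^2-\vartheta^2$, with $c>0$. By \eqref{lie},
\[
\tfrac12\Lie_\xi Q=c\,\langle\Lambda\theta^u,\theta^u\rangle+(\lambda-\psi_s)\vartheta^2-\vartheta\,(\psi_u\cdot\theta^u).
\]
By \eqref{tube} and compactness, for large $c$ this is a positive definite form in $(\vartheta,\theta^u)$ at every point of $U$. Interpolating between $dt$ and $d\rho/\xi\rho$, we find a one-form $\alpha$ with $\alpha(\xi)=1$ which equals $d\rho/\xi\rho$ near $\partial U$. It satisfies (A1). Since $(\alpha,\vartheta,\theta^u)$ is a coframe,
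\[
g=\alpha^2+c\,|\theta^u|^2-\vartheta^2
\]
is a Lorentzian metric, and $g(\xi,\cdot)=\alpha$. For $0\ne v\in\ker\alpha$ we have $v\notin\R\xi$, hence
\[
(\nabla_v\alpha)(v)=\tfrac12(\Lie_\xi g)(v,v)=\alpha(v)\,(\Lie_\xi\alpha)(v)+\tfrac12(\Lie_\xi Q)(v,v)=\tfrac12(\Lie_\xi Q)(v,v)>0 .
\]
This is (A2). Finally, the field $T$ defined by $\vartheta(T)=1$, $\alpha(T)=0$, $\theta^u(T)=0$ is timelike and tangent to $\partial U$.
\end{proof}

\section{Embeddings and proof of Theorem~\ref{main1}}\label{sec-emb}

We shall use two standard facts. First, a Lorentzian metric with a unit timelike field $T$ can be written as $h-2\,h(T,\cdot)^2$ with $h$ Riemannian. Since Riemannian metrics can always be extended, extending the Lorentzian metric amounts to extending $T$ without zeros. Second, by Hopf's theorem, a nowhere zero field along the boundary of a compact connected manifold $Y$ extends without zeros if and only if the sum of the indices of an extension with isolated zeros vanishes. A field tangent to $\partial Y$ is homotopic to the outward normal, so for it the condition is $\chi(Y)=0$.

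\begin{lemma}\label{knots}
For $n=3,4,5$ there is a codimension one matrix $A\in SL(n-1,\Z)$ with the following property. If $W_0$ is a tubular neighborhood of the orbit of $0\in\T^{n-1}$, then $X_A\setminus\Int W_0$ embeds in $\R^n$ with connected complement.
\end{lemma}

\begin{proof}
It suffices to show that $X_A\setminus\Int W_0$ is the exterior of a knot $S^{n-2}\subset S^n$, and then to delete a point of the knot.

For $n=3$ take $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the monodromy of the figure-eight knot.

For $n=4$ take $A=A_0^{-1}$, where
\[
A_0=\begin{pmatrix}0&1&0\\0&1&1\\1&0&1\end{pmatrix}.
\]
The characteristic polynomial $x^3-2x^2+x-1$ of $A_0$ has one root in $(1,2)$ and two non-real roots inside the unit circle, so $A$ has codimension one. Reversing $t$ identifies $X_A$ with $X_{A_0}$. Akbulut and Kirby \cite{AkbulutKirby} proved that surgery on the orbit of $0$ in $X_{A_0}$, with one of the two framings, gives the standard $S^4$; see also \cite{Gompf}.

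For $n=5$ let $A^{-1}$ be the companion matrix of $x^4-x^3-2x^2+1$. The roots are $1.90\ldots$, $0.67\ldots$ and a non-real pair of modulus $0.88\ldots$, so $A$ has codimension one. We use the criterion of Cappell and Shaneson \cite{CappellShaneson}, which follows from the Wang sequence: surgery on the orbit of $0$ gives a homotopy sphere if $\det(\wedge^kA-I)=\pm1$ for $1\le k\le n-2$. This condition is unchanged when $A$ is inverted. For a matrix with characteristic polynomial $x^4+a_3x^3+a_2x^2+a_1x+1$, the three determinants are $1+a_3+a_2+a_1+1$ for $k=1,3$ and $-(a_3-a_1)^2$ for $k=2$. Here they all equal $-1$. Finally, every homotopy $5$-sphere is diffeomorphic to $S^5$ \cite{KervaireMilnor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
(a) We may assume that $O$ is diffeomorphic to $\R^n$ and carries a $g_0$-timelike field $T_0$. Apply Proposition~\ref{model} to the matrix of Lemma~\ref{knots}, with the orbit of $0$ and one more closed orbit. Embed
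\[
U\cup W_1=X_A\setminus\Int W_0
\]
in the interior of a closed ball $B\subset O$, with connected complement. Since $\chi(W_1)=0$, the field $T$ extends without zeros to $U\cup W_1$. The fields $T$ and $T_0$ are now nowhere zero on $U\cup W_1$ and on $B$, respectively, so their Gauss maps have degree zero on $\partial(U\cup W_1)$ and on $\partial B$. By Hopf's theorem, they extend to a nowhere zero field on the connected manifold $B\setminus\Int(U\cup W_1)$.

We obtain a Lorentzian metric $g$ on $M$, equal to $g_0$ outside $B$, for which $U$ is absorbing. The set $V=\Int W_1$ is a component of $M\setminus U$. By Lemma~\ref{absorb}, for every metric $C^1$-close to $g$ on $B$, a geodesic which meets $V$ stays in $V\cup U\subset B$.

(b) For $n=3$ and $n=4$, apply (a) to $S^3$ and to $\T^4$. Let $n\ge5$ and let $A$ be any codimension one matrix. Apply Proposition~\ref{model} to the orbits of all fixed points of $A$ and to one further closed orbit. For each $k\in\Z^d$, the point $(A-I)^{-1}k$ is fixed in $\T^d$, and its orbit differs from the orbit of $0$ by $\pm k$ in $\pi_1(X_A)=\Z^d\rtimes\Z$. Hence the chosen orbits normally generate $\pi_1(X_A)$.

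Replace each $W_i$ by a copy of $Y=D^2\times S^{n-2}$ if $n$ is odd, and of $Y=(D^2\times S^{n-2})\,\#\,(S^3\times S^{n-3})$ if $n$ is even. The resulting closed manifold is simply connected. In both cases $\chi(Y)=0$, so $T$ and $g$ extend to it. The complement of $U$ has at least two components, and Lemma~\ref{absorb} applies.
\end{proof}

\section{Barriers and weighted chains}\label{sec-chain}

In this section and the next, $M$ is closed and $n\ge3$. Replacing $g$ by $-g$ preserves the geodesics and exchanges the two types of barriers, so we may assume that $g$ has at least two positive directions. We fix a Riemannian metric on $SM$ and denote distances in $M$ and in $SM$ by $d$.

A geodesic parametrized by $h$-arc length satisfies $\nabla_{\gamma'}\gamma'=\kappa(\gamma')\gamma'$ for a smooth function $\kappa$ on $SM$. Therefore $ZE=2\kappa E$, and
\begin{equation}\label{cocycle}
E(\phi_1v)=e^{k(v)}E(v),\qquad\text{where }k(v)=\int_0^12\kappa(\phi_tv)\,dt .
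\end{equation}

\begin{definition}
Fix a sign $\sigma$. An \emph{$\eps$-chain from $p$ to $q$} is a sequence $v_0,\dots,v_m$ in $SM$ such that
\[
d(\phi_1v_i,v_{i+1})\le\eps\quad(0\le i<m),\qquad \sigma E(v_i)\ge-\eps\quad(0\le i\le m),
\]
$d(\pi v_0,p)\le\eps$, and $d(\pi\phi_tv_m,q)\le\eps$ for some $t\in[0,1]$.
\end{definition}

The next lemma is a version of Conley's alternative between chains and trapping regions \cite{Conley}; compare also the treatment of cone fields in \cite{BernardSuhr}. We give a direct proof.

\begin{lemma}\label{chains}
If there is no $\sigma$-barrier from $p$ to $q$, then for every $\eps>0$ there is an $\eps$-chain from $p$ to $q$.
\end{lemma}

\begin{proof}
Call a piecewise smooth curve $c$ in $\{\sigma E>-\eps\}$ \emph{admissible} if $|c'-Z(c)|<\eps$. Let $\mathcal R$ be the set of endpoints of admissible curves, possibly reduced to a point, that start over the open $\eps$-ball around $p$. It is an open set. By Gronwall's inequality, sampling an admissible curve at integer times gives a $C\eps$-chain, with $C$ independent of $\eps$. So it suffices to show that $\mathcal R$ contains a point over the $\eps$-ball around $q$. Suppose that it does not.

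Choose vector fields $Y_1,\dots,Y_N$ spanning every tangent space of $SM$, and for $a\in\R^N$ let $\Phi_a$ be the time-one map of $\sum a_jY_j$. Let $\zeta\ge0$ be a smooth function of integral one, supported in a small ball around $0\in\R^N$, and put
\[
f_0(v)=\int\mathbf 1_{\mathcal R}(\Phi_av)\,\zeta(a)\,da .
\]
Since $a\mapsto\Phi_av$ is a submersion for small $a$, the function $f_0$ is smooth. If the ball is small enough, then $f_0=1$ on $S^\sigma_p$ and $f_0=0$ on $S_q^\sigma$. Moreover, if $c$ is a smooth curve with $c(0)=v\in S^\sigma$ and $|c'(0)-Z(v)|\le\eps/2$, then all the curves $\Phi_a\circ c$, for $a$ in that ball, are admissible for a short time. Along them $\mathbf 1_{\mathcal R}$ is non-decreasing, so $df_0(c'(0))\ge0$. It follows that
\[
Zf_0\ge\tfrac\eps2\,|df_0|\qquad\text{on }S^\sigma .
\]
Subtracting from $f_0$ a regular value in $(0,1)$, we get a $\sigma$-barrier, a contradiction.
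\end{proof}

Near $S^0$, the values of $E$ along a chain need not obey \eqref{cocycle}, even approximately on a logarithmic scale. We now replace them by positive weights which do. This requires lengthening the chain.

\begin{lemma}\label{weights}
There is a constant $C$ with the following property. For every $\delta\in(0,1)$ there is $\eps>0$ such that, if there is an $\eps$-chain from $p$ to $q$, then there are a $\delta$-chain $w_0,\dots,w_l$ from $p$ to $q$ and numbers $\eta_i>0$ with
\begin{equation}\label{weq}
|\eta_i-\sigma E(w_i)|\le C\delta,\qquad \Bigl|\log\frac{\eta_{i+1}}{\eta_i}-k(w_i)\Bigr|\le4\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $k_0=1+\max|k|$. Partition $SM$ into $P$ cells of diameter at most $\delta/2$, and choose an integer $\tau$ with $\delta(\tau-P)>Pk_0$. Let $v_0,\dots,v_m$ be an $\eps$-chain, with $\eps\le\delta/2$, and write $E_i=\sigma E(v_i)$. Call an index $i$ \emph{high} if $E_i\ge\delta$, and \emph{low} otherwise. Call it \emph{regular} if it is within distance $\tau+1$ of a high index. By \eqref{cocycle}, $E_{i+1}=e^{k(v_i)}E_i+O(\eps)$. Hence, if $\eps$ is small in terms of $\delta$ and $\tau$, then $E_i>0$ for every regular $i$, and
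\begin{equation}\label{reg}
\Bigl|\log\frac{E_{i+1}}{E_i}-k(v_i)\Bigr|\le\delta\qquad\text{whenever $i$ and $i+1$ are regular.}
\end{equation}
We start by giving each regular index the weight $E_i$. It remains to treat each maximal run of low indices that contains a non-regular index. We do so without changing the weights of the adjacent high indices.

Suppose that the run is preceded by a high index $a$. Then $a+1,\dots,a+\tau$ belong to the run, so $E_{a+\tau}<E_a$, and $E_b\le e^{k_0}\delta$ for $a\le b\le a+\tau$. We claim that there are $a\le i<j\le a+\tau$ such that
\begin{equation}\label{loop}
v_i\text{ and }v_j\text{ lie in the same cell},\qquad\log(E_j/E_i)\le\delta(j-i).
\end{equation}
To see this, divide the indices $a,\dots,a+\tau$ into consecutive blocks. Each block begins at the first index not yet used, and ends at the last index whose vector lies in the same cell. There are at most $P$ blocks. Each step from one block to the next lowers $\log E_b$ by at most $k_0$. If the claim were false, the remaining steps, at least $\tau-P$ in number, would raise it in total by at least $\delta(\tau-P)>Pk_0$. This contradicts $E_{a+\tau}<E_a$.

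Replace the string $v_i,\dots,v_{j-1}$ by $N\ge1$ consecutive copies of itself. The new jumps have size at most $\eps+\delta/2\le\delta$. Choose $\omega\in[2\delta,3\delta]$. Keep the weight $E_i$ at the first copy of $v_i$, and multiply the weight by $e^{-\omega}E_{b+1}/E_b$ on leaving any copy of $v_b$. By \eqref{reg}, the second inequality in \eqref{weq} holds at these steps. A full turn multiplies the weight by
\[
\varrho(\omega)=e^{-\omega(j-i)}E_j/E_i<1 ,
\]
where we used \eqref{loop}. Thus every copy of $v_b$ has weight at most $E_b\le e^{k_0}\delta$, and $v_j$ receives the weight $E_i\,\varrho(\omega)^N$. As $N$ and $\omega$ vary, this takes every sufficiently small positive value.

If the run is followed by a high index $a'$, we argue backwards from $a'$. We find $a'-\tau\le i'<j'\le a'$, with $v_{i'}$ and $v_{j'}$ in the same cell and $\log(E_{j'}/E_{i'})\ge-\delta(j'-i')$. We repeat the string $v_{i'},\dots,v_{j'-1}$, keep the weight $E_{j'}$ at $v_{j'}$, and use the factors $e^{\omega}E_{b+1}/E_b$. Again all these weights are at most $e^{k_0}\delta$, and the first copy of $v_{i'}$ can be given any sufficiently small positive weight. If both $a$ and $a'$ exist, then $j<i'$, because the run contains a non-regular index.

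On the remaining part of the run we impose $\eta_{b+1}=e^{k(v_b)}\eta_b$. This part extends from $v_j$, or from $v_0$ if there is no $a$, to the first copy of $v_{i'}$, or to $v_m$ if there is no $a'$. We choose its first weight so small that all its weights are at most $\delta$ and those at its ends can be matched as above. Wherever the weight differs from $\sigma E$, both numbers have modulus at most $e^{k_0}\delta$. This gives the first inequality in \eqref{weq}. The first and last vectors of the chain are unchanged.
\end{proof}

\section{From chains to geodesics and proof of Theorem~\ref{main2}}\label{sec-geo}

Let $G$ be a metric and let $\gamma$ be a curve for which $\eta=G(\gamma',\gamma')$ is nowhere zero. We put
\[
F_G(\gamma)=\nabla^G_{\gamma'}\gamma'-\frac{\eta'}{2\eta}\,\gamma' .
\]
This field is $G$-orthogonal to $\gamma'$, and it vanishes exactly when $\gamma$ is a reparametrized geodesic. All norms below are taken with $h$. The symbol $O(\cdot)$ denotes bounds that are independent of the small parameter $\delta$ and of the chain, in particular of its length.

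In the next lemma we first open the cones slightly. We then correct the value of $G(\gamma',\gamma')$ by oscillations, as in Nash's construction of isometric embeddings \cite{Nash}.

\begin{lemma}\label{curve}
There is a constant $D$ such that the following holds for all small $\delta>0$, with $G=g-D\delta h$. If there is a $\delta$-chain from $p$ to $q$ with weights satisfying \eqref{weq}, then there is a smooth curve $\gamma$ with endpoints at distance $O(\sqrt\delta)$ from $p$ and $q$, and with
\[
|\gamma'|=1+O(\sqrt\delta),\qquad \sigma G(\gamma',\gamma')>0,\qquad F_G(\gamma)=O(\sqrt\delta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} Prolong the chain by a few exact steps of $\phi_1$ at both ends, with $\eta_{i+1}=e^{k(w_i)}\eta_i$ there. For $t\in[i-1,i+1]$ set
\[
c_i(t)=\pi\phi_{t-i}w_i,\qquad \ell_i(t)=\log\eta_i+\int_0^{t-i}2\kappa(\phi_rw_i)\,dr .
\]
Then $\nabla_{c_i'}c_i'=\frac12\ell_i'\,c_i'$ and, by \eqref{weq}, $g(c_i',c_i')-\sigma e^{\ell_i}=O(\delta)$ in $C^1$. On $[i,i+1]$ the pairs $(c_i,\ell_i)$ and $(c_{i+1},\ell_{i+1})$ are $O(\delta)$-close in each $C^r$ norm. Interpolate between them with a fixed cutoff function, using short $h$-geodesics for the curves. We obtain a smooth curve $\gamma_0$ and a function $\eta=\sigma e^{\ell}$ such that $|\gamma_0'|=1+O(\delta)$, each derivative of $\gamma_0$ and of $\ell$ is $O(1)$, and
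\begin{equation}\label{approx}
g(\gamma_0',\gamma_0')-\eta=O(\delta)\ \text{ in }C^1,\qquad \nabla_{\gamma_0'}\gamma_0'-\frac{\eta'}{2\eta}\gamma_0'=O(\delta).
\end{equation}
The second estimate also holds for $\nabla^G$. Fix $D$ so large that the defect $\Delta=\eta-G(\gamma_0',\gamma_0')$ satisfies
\[
\delta\le\Delta\le C\delta,\qquad \Delta'=O(\delta).
\]

\emph{Step 2: removing the defect.} Let $N$ be the multiple of the $h$-dual of $G(\gamma_0',\cdot)$ for which $G(N,\gamma_0')=1$. Since $g$ has at least two positive directions, the orthogonal space of every $v\in SM$ contains a spacelike vector. By compactness of $SM$, on every interval $I=[t_0,t_0+\nu]$ of small fixed length $\nu$ there is a field $J$ along $\gamma_0$ with
\[
G(J,J)=1,\qquad G(J,\gamma_0')=0 .
\]
The fields $N$, $J$ and their derivatives are $O(1)$, uniformly in $\nu$. On $I$ we look for a curve
\[
\gamma=\exp^h_{\gamma_0}(xJ+yN),\qquad x(t)=a\,\nu\beta\Bigl(\frac{t-t_0}\nu\Bigr),
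\]
with $G(\gamma',\gamma')=\eta$. Here $\beta\in C_c^\infty(0,1)$ is fixed, with $\int\beta'^2=1$; the unknowns are the constant $a$ and the function $y$. Note that $\int_Ix'^2=\nu a^2$.

The quantity $G(\gamma',\gamma')$ is a quadratic polynomial in $(x',y')$, with coefficients smooth in $(t,x,y)$. Its term linear in $(x,x')$ is
\[
2G\bigl(\nabla^G_{\gamma_0'}(xJ),\gamma_0'\bigr)=-2x\,G(J,\nabla^G_{\gamma_0'}\gamma_0')=O(\delta|x|),
\]
by \eqref{approx}. Hence, with $b=G(\nabla^G_{\gamma_0'}N,\gamma_0')$, the equation $G(\gamma',\gamma')=\eta$ reads
\begin{equation}\label{ode}
2y'+2by=\Delta-x'^2-\mathcal E,
\end{equation}
where, for small arguments,
\[
|\mathcal E|\le C\Bigl(\delta|x|+x^2+|xx'|+(|y|+|y'|)(|x|+|x'|+|y|+|y'|)\Bigr).
\]
By the implicit function theorem, \eqref{ode} has the form $y'=\Theta(t,x,x',y)$, where $\Theta$ has bounded derivatives and $\Theta(t,0,0,0)=O(\delta)$ in $C^1$.

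Let $0\le a\le a_*\sqrt\delta$, where $a_*$ is a constant to be chosen. For small $\delta$, Gronwall's inequality applied to \eqref{ode} shows that the solution with $y(t_0)=0$ exists on $I$ and satisfies $y,y'=O(\delta)$. Differentiating $y'=\Theta$ gives $y''=O(\sqrt\delta)$. Moreover $|\mathcal E|\le C\nu a^2+O(\delta^{3/2})$, with $C$ independent of $\nu$ and $a_*$. Integrating \eqref{ode},
\[
2y(t_0+\nu)=\int_I m\,(\Delta-x'^2-\mathcal E)\,dt,\qquad m(t)=\exp\Bigl(-\int_t^{t_0+\nu}b\Bigr),
\]
and $\frac12\le m\le2$ if $\nu$ is small. For $a=0$ the integral is at least $\frac12\nu\delta-O(\delta^{3/2})>0$. For $a=a_*\sqrt\delta$ it is at most
\[
\nu\delta\bigl(2C-\tfrac12a_*^2+2C\nu a_*^2\bigr)+O(\delta^{3/2}).
\]
This is negative if we choose first $\nu$ small, then $a_*$ large, and then $\delta$ small. So $y(t_0+\nu)=0$ for some intermediate value of $a$.

Do this on consecutive intervals of length $\nu$. Near each junction $x$ vanishes and $y$ solves one and the same smooth differential equation, so the pieces form a smooth curve $\gamma$. It satisfies $G(\gamma',\gamma')=\eta$ exactly, and it is $O(\sqrt\delta)$-close to $\gamma_0$ in $C^2$. Since $\eta'/\eta=O(1)$, \eqref{approx} gives $F_G(\gamma)=O(\sqrt\delta)$. Restricting $\gamma$ to $[0,l+t]$, where $t\in[0,1]$ is the final time of the chain, completes the proof.
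\end{proof}

\begin{proposition}\label{connect}
Let $p_1,q_1,\dots,p_r,q_r$ be distinct points. Suppose that for each $j$ there is a sign $\sigma_j$ for which no $\sigma_j$-barrier from $p_j$ to $q_j$ exists. Then every $C^1$-neighborhood of $g$ contains a metric for which all the pairs $p_j,q_j$ are stably joined.
\end{proposition}

\begin{proof}
For small $\delta$, Lemmas~\ref{chains}, \ref{weights} and~\ref{curve} give a metric $G=g+O(\delta)$ and, for each $j$, a curve $\gamma$ as in Lemma~\ref{curve}. We prolong these curves slightly. On a compact interval, $F_G(\gamma)$ depends continuously on $\gamma$ in the $C^2$ topology, as long as $G(\gamma',\gamma')$ does not vanish. Since $n\ge3$, after a small perturbation we may therefore assume that the curves are embedded and pairwise disjoint. The following changes are made in disjoint tubes, one around each curve. They are cut off along the prolongations, and we ignore that cutoff in the notation.

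\emph{Making $\gamma$ a geodesic.} Write the points near $\gamma$ as $\exp^h_{\gamma(t)}z$, with $z$ $h$-orthogonal to $\gamma'(t)$. Let $F=F_G(\gamma)$, let $\chi$ be a compactly supported cutoff function equal to $1$ near $0$, and put
\[
\psi=\frac{2\,G(F,z)}{h(\gamma',\gamma')}\,\chi\bigl(|z|/\rho\bigr),\qquad G_1=G+\psi h .
\]
The derivatives of $\psi$ in the $t$-direction are bounded by $\rho$ times a constant depending on $\gamma$. Hence, for small $\rho$, $\|\psi\|_{C^1}\le C\sup|F|+\delta=O(\sqrt\delta)$. Along $\gamma$ we have $\psi=0$ and, because $G(F,\gamma')=0$,
\[
d\psi=\frac{2\,G(F,\cdot)}{h(\gamma',\gamma')} .
\]
For every vector $w$ along $\gamma$, Koszul's formula gives
\[
G_1(\nabla^{G_1}_{\gamma'}\gamma',w)=G(\nabla^G_{\gamma'}\gamma',w)+d\psi(\gamma')h(\gamma',w)-\tfrac12d\psi(w)h(\gamma',\gamma')=G(\nabla^G_{\gamma'}\gamma'-F,w).
\]
Thus $F_{G_1}(\gamma)=0$. We reparametrize $\gamma$ as a geodesic of $G_1$ with $G_1(\dot\gamma,\dot\gamma)=\sigma$.

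\emph{Removing conjugate points.} Now let $z$ be the normal coordinate given by the $G_1$-orthogonal bundle of $\gamma$ and the exponential map of $G_1$. Put
\[
\varphi=\sigma c\,G_1(z,z)\,\chi\bigl(|z|/\rho\bigr),\qquad G_2=e^{2\varphi}G_1 .
\]
The geodesics of $G_2$ solve $\nabla_{\dot\gamma}\dot\gamma=G_1(\dot\gamma,\dot\gamma)\nabla\varphi-2\,d\varphi(\dot\gamma)\dot\gamma$, where $\nabla=\nabla^{G_1}$. Since $d\varphi=0$ along $\gamma$, this curve is still a geodesic. Its normal Jacobi fields solve
\[
\ddot Y=2cY-R^{G_1}(Y,\dot\gamma)\dot\gamma .
\]
For large $c$, the squared Euclidean norm of the components of $Y$ in a parallel frame is convex. So the endpoints of $\gamma$ are not conjugate. Having fixed $c$, we take $\rho$ so small that $\|\varphi\|_{C^1}\le\delta$.

\emph{Conclusion.} Pull $G_2$ back by a diffeomorphism, $O(\sqrt\delta)$-close to the identity in $C^2$, which sends each $p_j$ and $q_j$ to the endpoints of the corresponding curve. The resulting metric $g_*$ is $O(\sqrt\delta)$-close to $g$ in $C^1$. For each $j$, its exponential map at $p_j$ is a diffeomorphism from a small closed ball in $T_{p_j}M$ onto a neighborhood of $q_j$. If $g'\to g_*$ in $C^1$ and $p'\to p_j$, the geodesic sprays converge locally uniformly, so $\exp^{g'}_{p'}$ converges uniformly on that ball. By the Brouwer degree, its image contains a fixed neighborhood of $q_j$. Hence $p_j$ and $q_j$ are stably joined for $g_*$.
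\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We saw in the Introduction that \ref{m-ii} implies \ref{m-i}. If \ref{m-ii} fails, Proposition~\ref{connect} with $r=1$ gives the last assertion of the theorem. In particular, \ref{m-i} fails.
\end{proof}

\section{Consequences and examples}\label{sec-cons}

By Theorem~\ref{main2}, for fixed $p\neq q$ there is a $C^1$-open and dense set of metrics for which $p$ and $q$ are either stably joined or separated by barriers of both signs. The global counterpart is the following.

\begin{corollary}\label{dichotomy}
Under the hypotheses of Theorem~\ref{main2}, exactly one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1.2cm]
\item some pair of points is separated by barriers of both signs, and there are two non-empty open sets such that no geodesic of any metric $C^1$-close to $g$ meets both;
\item for every $\eps>0$ there is a metric, $\eps$-close to $g$ in $C^1$, whose stably joined pairs form an $\eps$-dense subset of $M\times M$.
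\end{enumerate}
\end{corollary}

\begin{proof}
If some pair has both barriers, then (a) holds, because the existence of a barrier is an open condition on $(g,p,q)$. Otherwise, apply Proposition~\ref{connect} to a finite $\eps$-dense set of pairs made of distinct points. The two cases are clearly exclusive.
\end{proof}

Theorem~\ref{main1} shows that case (a) occurs. It can occur only if the flow of light rays is dissipative, which is a property of the conformal class alone.

\begin{proposition}\label{light}
Let $(M,g)$ be a closed Lorentzian manifold of dimension $n\ge3$. If every point of $S^0$ is chain recurrent for $\phi_t|_{S^0}$, then $g$ has no $+$-barrier. Hence $g$, and every metric conformal to $g$, is in case \textup{(b)} of Corollary~\ref{dichotomy}.
\end{proposition}

\begin{proof}
Let $f$ be a $+$-barrier and let $\Sigma=S^+\cap\{f=0\}$. Since $n\ge3$, the set $S^+$ is connected, so $\Sigma\ne\emptyset$. The compact set $\mathcal K=S^0\cap\{f\ge0\}$ is mapped into $\{f>0\}$ by $\phi_t$ for every $t>0$. For $t\ge1$, $\phi_t(\mathcal K)$ lies in the fixed compact subset $\phi_1(\mathcal K)$ of $\{f>0\}$. So no point of $\Sigma\cap S^0$ is chain recurrent, and therefore $\Sigma\cap S^0=\emptyset$.

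It follows that $\Sigma$ is a closed hypersurface of $\{E>0\}$, transverse to $Z$. Identify $\{E>0\}$ radially with $\{v\in TM:g(v,v)=1\}$. There $Z$ is proportional to the Reeb field of the canonical contact form $\lambda_g$. Thus $(d\lambda_g)^{n-1}$ restricts to an exact volume form on $\Sigma$, which contradicts Stokes' theorem. The last assertion holds because lightlike pregeodesics are conformally invariant.
\end{proof}

\begin{corollary}\label{killing}
Let $(M,g)$ be a closed Lorentzian manifold of dimension $n\ge3$. Assume that it admits either a timelike conformal Killing field, or a causal Killing field whose flow preserves a Riemannian metric. Then $g$ is in case \textup{(b)} of Corollary~\ref{dichotomy}. In particular, any two distinct points are stably joined for metrics arbitrarily $C^1$-close to $g$.
\end{corollary}

\begin{proof}
If $K$ is a timelike conformal Killing field, then $g(\dot\gamma,K)$ is constant along lightlike geodesics. The lightlike vectors with $1\le|g(v,K)|\le2$ form a compact set, invariant under the geodesic flow, which projects onto $S^0$. The flow preserves the Liouville measure of the null cone bundle. By Poincar\'e's theorem, recurrent directions are dense in $S^0$, and Proposition~\ref{light} applies.

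Now let $K$ be a nowhere zero causal Killing field which preserves a Riemannian metric $h_0$. As in \cite{BCF,BC}, we use stationary perturbations: $K$ is timelike and Killing for $g-\eps h_0$. A $+$-barrier for $g$ would be a $+$-barrier for $g-\eps h_0$ when $\eps>0$ is small, and this is excluded by the first case.
\end{proof}

The condition on the flow is automatic if $K$ is timelike at some point \cite{FJP}.

\begin{example}
The following is a compact version of the last example in \cite{BC}. Let $\lambda\colon\R\to[-1,1]$ be smooth and $1$-periodic, equal to $1$ on one subinterval of $(0,1)$ and to $-1$ on another. On $(\R/2\Z)\times\T^3$ consider
\[
g=\bigl(dx+\lambda(x)\,dt\bigr)^2+dy^2+dz^2-dt^2 .
\]
The Killing field $K=\partial_t$ is causal and preserves the flat Riemannian metric. Where $\lambda=\pm1$, a geodesic with charge $c=g(\dot\gamma,K)$ has $\dot x=\pm c$. A geodesic from $\{x=0\}$ to $\{x=1\}$ would cross intervals of both kinds in the same direction, which is impossible. So $g$ is not geodesically connected. By Corollary~\ref{killing}, however, any given pair of points becomes stably joined after an arbitrarily $C^1$-small perturbation. Thus this obstruction is unstable, unlike the one in Theorem~\ref{main1}.
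\end{example}

Since the construction of Theorem~\ref{main1} is local, it can be repeated. This shows that weaker forms of connectedness are not generic either.

\begin{corollary}\label{breaks}
Let $M$ be a closed manifold of dimension $3$, $4$ or $5$ which admits a Lorentzian metric, and let $k\ge1$. There is a non-empty $C^1$-open set of Lorentzian metrics on $M$ for which
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1.2cm]
\item the exponential map has non-dense image at every point of $M$;
\item some pair of points is not joined by any broken geodesic with fewer than $k$ breaks.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main1}(a) in two disjoint balls. Every point lies outside one of them, and its geodesics miss the corresponding set $V$. This gives (a). Next, repeat the construction inside one of the sets $V$, until there are $k$ disjoint, nested absorbing regions. A broken geodesic from the innermost set $V$ to a point outside the first ball crosses each of them from one boundary component to the other. By Lemma~\ref{absorb}, it has a break in the interior of each.
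\end{proof}

\begin{remark}\label{limits}
We leave three questions open. First, we do not know whether Theorem~\ref{main1}(a) holds for $n\ge6$. The proof works whenever the conclusion of Lemma~\ref{knots} does, and this imposes strong arithmetic conditions on $A$. Second, in case (b) of Corollary~\ref{dichotomy} we obtain an $\eps$-dense set of joined pairs, and we do not prove that a single nearby metric joins all pairs. Third, the perturbations in Proposition~\ref{connect} are small only in $C^1$, and we do not know whether Theorem~\ref{main2} holds in a finer topology. We also make no claim of geodesic completeness for the metrics of Theorem~\ref{main1}.
\end{remark}

\end{document}
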